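\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\vdiv}{\operatorname{div}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\jump}[1]{[\![#1]\!]}

\title{An order barrier for rotation-based splitting schemes:\\
second-order consistent splitting is not unconditionally stable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the second-order consistent splitting scheme of Guermond and Shen for
incompressible flow is not unconditionally stable. The result holds for a general class of
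multistep consistent splitting and rotational pressure-correction schemes as soon as the
pressure is extrapolated to order two or more, and this threshold is sharp. For each such
scheme there are smooth domains in 2D and 3D on which the discretisation of the unforced
Stokes equations has exponentially growing solutions. There is also a single Lipschitz domain
in 3D, homeomorphic to a ball and smooth except at one point, on which the scheme diverges
exponentially along a sequence of time steps tending to zero, although the exact solution is
a fluid at rest with a smooth pressure. The proofs identify the normal modes of a scheme with
solutions of a rotation-based Biot system having a complex Lam\'e parameter, and they use
estimates that are robust with respect to this parameter.
\end{abstract}

\section{Introduction}
Many solvers for incompressible flow decouple velocity and pressure, so that a time step
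costs only a few Helmholtz and Poisson solves. The velocity is advanced with an extrapolated
pressure, and the pressure is then updated. For this to be accurate near no-slip walls, the
update has to use the viscous term in the rotation-based form $\curl\curl u$. This is done in
the rotational pressure-correction method \cite{TMV}, in velocity-correction methods
\cite{KIO,GSvc}, and in consistent splitting methods \cite{GS03,JL}; see the survey \cite{GMS}.

With first-order pressure extrapolation, stability follows from energy estimates
\cite{GS03,GS04}. Second-order extrapolation is known to be harmful in non-rotational
projection methods \cite{Shen}. In contrast, the BDF2 consistent splitting scheme of
\cite{GS03} is stable and fully second-order accurate in experiments, and normal mode
computations in simple geometries support schemes of this type \cite{JL}. Its unconditional
stability was left open in \cite{GS03,GMS} and is still listed as open in \cite{SMW}. The
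strongest results we know are those of Huang and Shen \cite{HS23,HS26}, who replace BDF by
shifted formulas and prove stability up to order four on $C^3$ domains. They use Gronwall's
lemma and the commutator estimate of Liu, Liu and Pego \cite{LLP}, which fails in the presence
of corners \cite{CP}. Numerical instabilities of the unshifted schemes of orders three and
four are reported in \cite{HS26}.

We answer the question in the negative, for every scheme in a class that contains those of
\cite{GS03,JL,HS23,HS26} and whose pressure extrapolation has order $r\ge2$. First, take any
smooth bounded domain and any small time step. Removing a fixed number of small balls makes
the scheme exponentially unstable for the unforced Stokes equations (Theorem~\ref{th:barrier}).
Since $r=1$ produces no growing modes with BDF1 or BDF2 on any domain, this is a sharp order
barrier. Secondly, on one fixed Lipschitz domain in $\RR^3$ the scheme is not even stable on
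finite time intervals, and it fails to converge to a $C^\infty$ solution
(Theorem~\ref{th:lip}). The cause is a mismatch: a fine screen stops the velocity, but the
Neumann problem for the pressure increment does not see it.

All results concern the time discretisation, with space kept continuous. They do not exclude
finite-time bounds on a fixed smooth domain with constants depending on that domain and on the
final time, such as those proved in \cite{HS23,HS26}. They show that such bounds cannot, in
general, be uniform in time or extend to Lipschitz domains.

The method comes from the work of Anaya, Khan, Mora and Ruiz-Baier \cite{AKMR} on
poroelasticity. There the equations are written in terms of rotation and total pressure, and
inf-sup arguments, Cl\'ement interpolation and local test functions give estimates that are
robust as the Lam\'e parameter tends to infinity. We observe that the normal modes of a
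splitting scheme solve the same system with complex coefficients, and that the unstable modes
lie in its nearly incompressible regime. We also use classical ideas on uniform inf-sup
conditions \cite{MSW}, perforated domains \cite{MK}, convergence of subspaces \cite{Mosco},
and approximation of holomorphic operator functions \cite{Karma}.

The analysis is divided by type of domain. Section~\ref{sec:schemes} defines the schemes and
proves a robust estimate when no screen is present. Section~\ref{sec:screen} treats the
interface problem for an ideal screen. The screen is replaced by real obstacles in
Section~\ref{sec:perf}, and copies of it at infinitely many scales are combined in
Section~\ref{sec:lip}. Section~\ref{sec:example} gives an example in closed form, and an
appendix verifies a covering property.

\section{Rotation-based splitting schemes}\label{sec:schemes}
\subsection{Continuous formulation and time discretisation}
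Let $\Omega\subset\RR^d$, $d\in\{2,3\}$, be a bounded Lipschitz domain. We consider
\begin{equation}\label{stokes}
\partial_tu+\curl\omega+\nabla p=f,\quad \omega=\curl u,\quad \vdiv u=0\quad\text{in }\Omega,
\qquad u=0\quad\text{on }\partial\Omega .
\end{equation}
Any other viscosity can be absorbed into the time step $\tau$. Pressures are taken modulo
constants. We write $\|\cdot\|$ for the $L^2$ norm and $(u,v)=\int u\cdot v$, \emph{without}
complex conjugation. For any domain, $\cG(\Omega)$ is the closed subspace of $L^2(\Omega)^d$
formed by gradients, $Q$ is the orthogonal projection onto it, and $P=I-Q$.

Let $\alpha,\beta,\gamma$ be real polynomials in $\zeta$ of degree at most $k$, acting on
sequences by $(\alpha u)^n=\sum_i\alpha_iu^{n-i}$. With $w:=1-\zeta$, we assume that
\begin{equation}\label{class}
\alpha_0,\beta_0>0,\quad\gamma_0=0,\quad \alpha=w+O(w^2),\quad\beta(1)=1,\quad
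\beta-\gamma=cw^r+O(w^{r+1}),\quad c>0 .
\end{equation}
The integer $r\ge1$ is the \emph{order of the pressure extrapolation}. The sign of $c$ is
automatic if $\beta-\gamma$ has no zero in $(0,1)$. Each step determines first
$u^n\in H^1_0(\Omega)^d$ and then $p^n\in L^2(\Omega)$ from
\begin{subequations}\label{scheme}
\begin{align}
\tau^{-1}\big(P(\alpha u)^n+Q(\tilde\alpha u)^n\big)-\Delta(\beta u)^n+\nabla(\gamma p)^n
&=(\beta f)^n,\label{scheme-a}\\
((\beta-\gamma)p)^n=\psi^n-\vdiv(\beta u)^n,\qquad
\nabla\psi^n&=\tau^{-1}Q(\tilde\alpha u)^n,\label{scheme-b}
\end{align}
\end{subequations}
where $f^n=f(n\tau)$. There are two families: \emph{consistent splitting}, where
$\tilde\alpha=\alpha$, and \emph{rotational pressure-correction}, where $\tilde\alpha=\alpha_0$
and $u^n$ is the intermediate velocity. The scheme of Guermond and Shen is
\begin{equation}\label{GS}
\tilde\alpha=\alpha=\tfrac32-2\zeta+\tfrac12\zeta^2,\qquad\beta=1,\qquad
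\gamma=2\zeta-\zeta^2,\qquad r=2 .
\end{equation}
The Crank--Nicolson/Adams--Bashforth scheme of \cite{JL} has $\beta-\gamma=w^2/2$, and the
schemes of order $k$ in \cite{HS23,HS26} have $\beta-\gamma=\beta_0w^k$. For the Navier--Stokes
equations with explicit convection, \eqref{scheme} is the linearisation about the state of rest.

\subsection{Normal modes}
For $\zeta$ with $\beta\gamma(\beta-\gamma)\neq0$, set
\begin{equation}\label{param}
s=\frac{\alpha}{\tau\beta},\qquad\tilde s=\frac{\tilde\alpha}{\tau\beta},\qquad
\eta=\frac{\beta-\gamma}{\gamma},\qquad\sigma=\tilde s+\eta(\tilde s-s).
\end{equation}
On $V:=H^1_0(\Omega)^d$ we define the symmetric bilinear forms
\[
a_s(u,v)=s(u,v)+(\nabla u,\nabla v),\qquad b_\sigma(u,v)=\sigma(Qu,v)+(\vdiv u,\vdiv v),\qquad
T(\zeta)=a_s+\eta^{-1}b_\sigma ,
\]
and identify them with operators $V\to V'$. By symmetry, $T(\zeta)$ is invertible as soon as it
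is bounded below. Applying $\beta-\gamma$ to \eqref{scheme-a} and using \eqref{scheme-b}
eliminates the pressure:
\begin{equation}\label{recursion}
\sum_{i=0}^{2k}\mathcal M_iu^{n-i}=((\beta-\gamma)\beta f)^n,\qquad\text{where}\quad
\sum_{i=0}^{2k}\mathcal M_i\zeta^i=(\beta-\gamma)\beta\,T(\zeta).
\end{equation}
Conversely, let $T(\zeta)U=0$ with $U\ne0$, and define $p$ by \eqref{scheme-b}. Then
$(u^n,p^n)=\zeta^{-n}(U,p)$ solves \eqref{scheme} with $f=0$, and so do its real and imaginary
parts. We call it a \emph{mode with amplification factor} $|\zeta|^{-1}$.

Put $\epsilon=1-\gamma/\beta$, and let $\nabla\varpi=\epsilon^{-1}\tilde s\,QU$. With a suitable
additive constant in $\varpi$, a mode satisfies
\begin{equation}\label{biot}
sPU+\curl\omega+\nabla p=0,\quad\omega=\curl U,\quad \epsilon p+\vdiv U-\epsilon\varpi=0,\quad
\epsilon\varpi-\epsilon p-\epsilon\tilde s^{-1}\Delta\varpi=0,
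\end{equation}
with $U=0$ and $\partial_n\varpi=0$ on $\partial\Omega$. Apart from the term $sPU$, this is the
rotation-based Biot system of \cite[Section~3]{AKMR}. The total pressure is $p$, the fluid
pressure is $\varpi$, the storativity is zero, and $\epsilon$ takes the place of
$(2\mu+\lambda)^{-1}$.

If $\Im\eta\neq0$, then
\begin{equation}\label{garding}
\big|\,\|\nabla u\|^2+\eta^{-1}\|\vdiv u\|^2\big|\ \ge\ |\eta|^{-1}|\Im\eta|\,\|\nabla u\|^2 .
\end{equation}
In that case $T(\zeta)$ is Fredholm of index zero on bounded domains, so it is either
invertible or has a mode. On smooth domains such modes belong to $H^2$ by elliptic regularity,
and \eqref{biot} gives $\nabla p=-Q\curl\curl U$. They therefore also solve the
pressure-Poisson versions of the schemes used in \cite{GS03,JL,HS23,HS26}.

The identity $\|\nabla u\|^2=\|\curl u\|^2+\|\vdiv u\|^2$ yields
\begin{equation}\label{rot}
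T(u,\bar u)=s\|Pu\|^2+\|\curl u\|^2+\epsilon^{-1}\big(\tilde s\|Qu\|^2+\|\vdiv u\|^2\big).
\end{equation}
For BDF1 or BDF2 with $\beta=1$ and $\gamma=\zeta$, so that $r=1$ and $\epsilon=w$, the numbers
$s$, $w^{-1}$ and $\tilde s/w$ have positive real part when $|\zeta|<1$. Hence these schemes
have no growing mode, for any domain and any $\tau$, in agreement with \cite{GS03,GS04}.

\subsection{Robust stability estimate}
The definitions of $V$ and $T$ also make sense on unbounded domains. For $h>0$ let
$\|v\|_h^2=\|v\|^2+h^2\|\nabla v\|^2$, and let $\|\cdot\|_{-h}$ be the dual norm on $V'$.

An open set $O$ is called \emph{$h$-regular} if it is covered by open sets $O_i\subset O$ of
diameter at most $Mh$ such that:
\begin{itemize}
\item each point lies in at most $M$ of the $O_i$, and each bounded set meets finitely many;
\item there is a locally Lipschitz partition of unity $\chi_i\ge0$ on $O$, with $\chi_i=0$ on
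$O\setminus O_i$ and $|\nabla\chi_i|\le M/h$;
\item each $q\in L^2(O_i)$ with zero mean equals $\vdiv v$ for some $v\in H^1_0(O_i)^d$ with
$\|\nabla v\|\le M\|q\|$.
\end{itemize}
Here $M$ is the absolute constant of Lemma~\ref{lem:cover}. The first result is an estimate
for a Cl\'ement interpolant \cite{Clement}.

\begin{lemma}\label{lem:clement}
Let $O$ be $h$-regular and let $\phi$ be square integrable on bounded subsets of $O$. Suppose
that $|(\phi,\vdiv v)|\le E\|v\|_h$ for all $v\in H^1_0(O)^d$ with bounded support. Then
$\phi=\phi_1+\phi_2$ with
\[
\|\nabla\phi_1\|_{L^2(O)}+h^{-1}\|\phi_2\|\le CE .
\]
\end{lemma}
\begin{proof}
Let $c_i$ be the mean of $\phi$ on $O_i$. Choose $v_i\in H^1_0(O_i)^d$ with
$\vdiv v_i=\overline{\phi-c_i}$ and $\|\nabla v_i\|\le M\|\phi-c_i\|_{L^2(O_i)}$. Poincar\'e's
inequality gives $\|v_i\|_h\le Ch\|\nabla v_i\|$. Testing with finite sums of the $v_i$ and
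using the finite overlap, we get $\sum_i\|\phi-c_i\|_{L^2(O_i)}^2\le Ch^2E^2$. Now take
$\phi_1=\sum_ic_i\chi_i$, and note that $\phi_2=\sum_i(\phi-c_i)\chi_i$ and
$\nabla\phi_1=-\sum_i(\phi-c_i)\nabla\chi_i$.
\end{proof}

From now on the parameters satisfy
\begin{equation}\label{range}
\Re s\ge0,\qquad\Re\sigma\ge0,\qquad|\sigma|\ge|s|>0,\qquad\eta\neq0,\qquad h:=|s|^{-1/2}.
\end{equation}

\begin{theorem}[Robust stability without a screen]\label{th:robust}
There are absolute constants $\eta_0,C>0$ such that, if $\Omega$ is an $h$-regular Lipschitz
domain, bounded or not, and $|\eta|\le\eta_0$, then
\[
\|u\|_h\le C\|s^{-1}Tu\|_{-h}\qquad\forall u\in V .
\]
\end{theorem}
\begin{proof}
Set $f=s^{-1}Tu$, so that
\begin{equation}\label{scaled}
(u,v)+s^{-1}(\nabla u,\nabla v)+(\eta s)^{-1}b_\sigma(u,v)=\langle f,v\rangle
\qquad\forall v\in V .
\end{equation}
Let $E=\|f\|_{-h}+\|u\|_h$ and $N^2=|\sigma|\|Qu\|^2+\|\vdiv u\|^2$. We introduce the scaled
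total pressure
\begin{equation}\label{total}
\phi=(\eta s)^{-1}(\psi-\vdiv u),\qquad\nabla\psi=\sigma Qu .
\end{equation}
If $v$ has bounded support, the third term of \eqref{scaled} is $-(\phi,\vdiv v)$. Hence
Lemma~\ref{lem:clement} applies, and by density
\[
(\eta s)^{-1}b_\sigma(u,v)=(\nabla\phi_1,v)-(\phi_2,\vdiv v)\qquad\forall v\in V .
\]
Take $v=\bar u$. Since $\Re\sigma\ge0$, we have $N^2\le\sqrt2\,|b_\sigma(u,\bar u)|$. Since
$\nabla\phi_1\in\cG(\Omega)$, we have $(\nabla\phi_1,\bar u)=(\nabla\phi_1,Q\bar u)$. Therefore
$|\eta s|^{-1}N^2\le CEhN$, which gives $|\eta s|^{-1}N^2\le C|\eta|E^2$. Then \eqref{scaled}
with $v=\bar u$ and $\Re s\ge0$ yields
\[
\|u\|_h^2\le C\big(\|f\|_{-h}\|u\|_h+|\eta|E^2\big),
\]
and the claim follows for small $|\eta|$.
\end{proof}

\section{Rotation-based interface problem for an ideal screen}\label{sec:screen}
\subsection{Continuous formulation}
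In the rest of the paper $r\ge2$. Let $\EE$ be either $\RR^d$ or the half-space
$\{x\in\RR^3:x_3>0\}$, and let $\Gamma=\{0\}\times[0,1]^{d-1}$. The \emph{ideal screen} is the
problem for $T$ with
\[
V=H^1_0(\EE\setminus\Gamma)^d,\qquad Q=\text{the projection onto }\cG(\EE).
\]
Thus the velocity vanishes on $\Gamma$, while $Q$ ignores $\Gamma$.

Let $X$ be the Hilbert space of functions on the connected set $\EE\setminus\Gamma$ with
gradient in $L^2$, modulo constants. For $q\in X$, the symbol $\nabla q$ means the gradient
away from $\Gamma$, and $\jump q=q|_{x_1=0^+}-q|_{x_1=0^-}$. Functions with bounded support are
dense in $X$: subtract the mean over a large annulus, cut off there, and use Poincar\'e's
inequality. The jump is a non-zero compact operator $X\to L^2(\Gamma)$. Consequently the problem
\begin{equation}\label{steklov}
(\nabla e,\nabla q)=\frac\lambda2\int_\Gamma\jump e\jump q\qquad\forall q\in X
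\end{equation}
has a non-empty discrete set of positive eigenvalues. We fix one of them, $\lambda$, and a real
eigenfunction $e$ with $\|\nabla e\|=1$.

The screen acts through the parameter $\Lambda:=\eta s/\sqrt\sigma$. By \eqref{class} and
\eqref{param}, for small $w$ with $\Re w>0$,
\[
\Lambda=c'\tau^{-1/2}w^m(1+O(w)),\qquad(m,c')=
\begin{cases}(r+\frac12,\ c)&\text{for consistent splitting},\\
(r+1,\ c/\sqrt{\alpha_0})&\text{for pressure-correction}.\end{cases}
\]
Let $z_0=(\lambda/c')^{1/m}e^{i\pi/m}$, so that $c'z_0^m=-\lambda$. \emph{Since $r\ge2$, we have
$m>2$ and hence $\Re z_0>0$.} Choose a closed disc $Z$ centred at $z_0$ on which
$0<\arg z<\min\{\pi/2,\pi/r\}$, and on which $-c'z^m$ is an eigenvalue of \eqref{steklov} only
at $z_0$. Set
\[
\zeta=1-\tau^{1/(2m)}z,\qquad D_\tau=1-\tau^{1/(2m)}Z .
\]
For small $\tau$, the disc $D_\tau$ lies in $\{0<|\zeta|<1\}$, and on it we have
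$\beta\gamma\ne0$, \eqref{range} and $\Im\eta>0$. Moreover, uniformly on $Z$ as $\tau\to0$,
\begin{equation}\label{limits}
\eta\to0,\qquad\tau^{1-1/(2m)}s\to z,\qquad h\to0,\qquad\Lambda\to c'z^m .
\end{equation}

\subsection{Stability estimate and limit problem}
For $u\in V$ we define $f$, $E$, $N$ and $\phi$ as in the proof of Theorem~\ref{th:robust}. The
set $\EE\setminus\Gamma$ is $h$-regular for $h\le1$ by Lemma~\ref{lem:cover}, so
$\phi=\phi_1+\phi_2$ with $\phi_1\in X$ and $\|\nabla\phi_1\|+h^{-1}\|\phi_2\|\le CE$.

Now let $v\in H^1(\EE)^d$ have zero normal trace on $\partial\EE$; it need not vanish on
$\Gamma$. Integration by parts in \eqref{total} gives
\begin{equation}\label{jumpid}
(\eta s)^{-1}b_\sigma(u,v)=(\nabla\phi_1,v)+\int_\Gamma\jump{\phi_1}v_1-(\phi_2,\vdiv v),
\end{equation}
first when $v$ has bounded support and then by density. We will also use the trace inequality
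\begin{equation}\label{trace}
\|v\|_{L^2(\{x_1=0\})}^2\le|\sigma|^{-1/2}\big(|\sigma|\|v\|^2+\|\nabla v\|^2\big).
\end{equation}

\begin{lemma}\label{lem:apriori}
If $h\le1$ and $|\eta|$ is small enough, then
\[
\|u\|_h^2\le C\big(\|f\|_{-h}^2+|\Lambda|\,\|\jump{\phi_1}\|_{L^2(\Gamma)}^2\big).
\]
\end{lemma}
\begin{proof}
By reflection in $\partial\EE$ and the Fourier transform, $Qu$ belongs to $H^1(\EE)^d$, has zero
normal trace, and satisfies $\vdiv Qu=\vdiv u$ and $\|\nabla Qu\|=\|\vdiv u\|$. In particular
$b_\sigma(u,Q\bar u)=b_\sigma(u,\bar u)$. Taking $v=Q\bar u$ in \eqref{jumpid} and using
\eqref{trace}, we find
\[
|\eta s|^{-1}N^2\le C\big(Eh+|\sigma|^{-1/4}\|\jump{\phi_1}\|_{L^2(\Gamma)}\big)N .
\]
Hence $|\eta s|^{-1}N^2\le C(|\eta|E^2+|\Lambda|\|\jump{\phi_1}\|_{L^2(\Gamma)}^2)$, and we
conclude by taking $v=\bar u$ in \eqref{scaled}.
\end{proof}

\begin{lemma}\label{lem:limit}
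Let $\tau_n\to0$ and $z_n\to z$ in $Z$, and let the index $n$ refer to the corresponding
parameters. Suppose that $\|u_n\|_{h_n}$ is bounded and that
$\|s_n^{-1}T_nu_n-f\|_{-h_n}\to0$ for some $f\in L^2(\EE)^d$. Then there is $\phi\in X$ such
that, along a subsequence, $u_n\rightharpoonup f-\nabla\phi$ in $L^2$,
$\jump{\phi_{1,n}}\to\jump\phi$ in $L^2(\Gamma)$, and
\begin{equation}\label{limitpb}
(\nabla\phi,\nabla q)+\frac{c'z^m}2\int_\Gamma\jump\phi\jump q=(f,\nabla q)\qquad\forall q\in X .
\end{equation}
\end{lemma}
\begin{proof}
Along a subsequence, $u_n\rightharpoonup u$ in $L^2$ and $\phi_{1,n}\rightharpoonup\phi$ in $X$,
and the jumps converge strongly. Both $\|\phi_{2,n}\|$ and $|s_n|^{-1}\|\nabla u_n\|$ are
$O(h_n)$. So \eqref{scaled} and \eqref{jumpid}, with $v\in C_c^\infty(\EE\setminus\Gamma)^d$,
give $u=f-\nabla\phi$.

Next, fix $q\in X$ with bounded support, and extend it evenly across $\partial\EE$. We omit the
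index $n$ on the parameters. Let $\theta=(\sigma-\Delta)^{-1}q\in H^2(\RR^d)$ and
$v=\nabla\theta$. This field is admissible in \eqref{jumpid}, and since $u_n$ vanishes on
$\Gamma\cup\partial\EE$,
\[
b_\sigma(u_n,v)=-(\vdiv u_n,\sigma\theta-\Delta\theta)=-(\vdiv u_n,q)=(u_n,\nabla q).
\]
In $\RR^d$ we have $(\sigma-\Delta)v=\nabla q+\jump q\,\mathbf e_1\delta_{\{x_1=0\}}$. Testing
with $\bar v$ and using \eqref{trace} shows that $\|v\|\le C|\sigma|^{-3/4}$ and
$\|\nabla v\|\le C|\sigma|^{-1/4}$, where $C$ depends on $q$.

By the same argument, the source $\nabla q$ contributes $O(|\sigma|^{-3/4})$ to the trace of
$v_1$ in $L^2(\Gamma)$. The surface source contributes the Fourier multiplier
$\frac12(\sigma+|\xi'|^2)^{-1/2}$ applied to $\jump q$. Dominated convergence then gives
$\sqrt\sigma\,v_1\to\frac12\jump q$ in $L^2(\Gamma)$. Now \eqref{jumpid} reads
\[
(u_n,\nabla q)=\Lambda\int_\Gamma\jump{\phi_{1,n}}\sqrt\sigma\,v_1
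+O\big(|\eta s|\,|\sigma|^{-3/4}\big)+O\big(|\eta s|\,h\,|\sigma|^{-1/4}\big).
\]
The two remainders are $O(|\Lambda||\sigma|^{-1/4})$ and $O(|\eta\Lambda|^{1/2})$, and they tend
to zero by \eqref{limits}. Thus $(u,\nabla q)=\frac12c'z^m\int_\Gamma\jump\phi\jump q$, and
\eqref{limitpb} follows by density.
\end{proof}

We say that a problem is \emph{resonant} on a closed disc $D$ if $T(\zeta)$ is invertible for
all $\zeta\in\partial D$ and $\oint_{\partial D}T(\zeta)^{-1}\,d\zeta\ne0$. By Cauchy's theorem,
$T(\zeta)$ then fails to be invertible at some point of $D$.

\begin{theorem}[Resonance of the ideal screen]\label{th:ideal}
For all sufficiently small $\tau$, the ideal screen is resonant on $D_\tau$.
\end{theorem}
\begin{proof}
We claim that $\|u\|_h\le C\|s^{-1}Tu\|_{-h}$, uniformly for $z\in\partial Z$ and small $\tau$.
Otherwise there is a sequence as in Lemma~\ref{lem:limit} with $z\in\partial Z$, $f=0$ and
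$\|u_n\|_{h_n}=1$. As $-c'z^m$ is not an eigenvalue of \eqref{steklov}, we get $\phi=0$. Then
$\jump{\phi_{1,n}}\to0$, which contradicts Lemma~\ref{lem:apriori}.

Now take $f=\nabla e\in L^2(\EE)^d$. The unique solution of \eqref{limitpb} is
$\phi=\lambda(\lambda+c'z^m)^{-1}e$. Lemma~\ref{lem:limit}, applied to $u=sT^{-1}f$, shows that
$s\,(T^{-1}f,f)\to c'z^m/(\lambda+c'z^m)$ uniformly on $\partial Z$. By \eqref{limits},
\[
\tau^{-1+1/(2m)}\oint_{\partial Z}(T^{-1}f,f)\,dz\ \longrightarrow\
\oint_{\partial Z}\frac{c'z^{m-1}}{\lambda+c'z^m}\,dz=\frac{2\pi i}m\neq0 .\qedhere
\]
\end{proof}

\section{Perforated domains}\label{sec:perf}
We now fix a step $\tau_*$ so small that Theorem~\ref{th:ideal} applies, and that
$|\eta|\le\eta_0$ and $h\le1$ on $D:=D_{\tau_*}$. All operators $T$ below are formed with this
step, and we set
\[
\kappa:=\Big(\max_{\zeta\in D}|\zeta|\Big)^{-1}>1 .
\]
By scaling, the scheme with step $\ell^2\tau_*$ on $\Omega$ is equivalent to the scheme with
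step $\tau_*$ on $\ell^{-1}(\Omega-x_0)$. We write $B_R$ for the ball of radius $R$ about the
origin.

\subsection{Perturbation of the domain}
Extension by zero makes $V$ a subspace of $H^1(\RR^d)^d$ and $\cG$ a subspace of
$L^2(\RR^d)^d$. We say that domains $\Omega_n$ \emph{converge} to a domain, or to the ideal
screen, if $V_n\to V$ and $\cG_n\to\cG$ in the sense of Mosco. That is, each element of the
limit space is a strong limit of elements of the approximating spaces, and each weak limit
point of such elements belongs to the limit space. This implies that $Q_n\to Q$ strongly.

\begin{lemma}\label{lem:persist}
Let Lipschitz domains $\Omega_n$ converge to a limit for which $T(\zeta)$ is invertible on
$\partial D$. Assume one of the following:
\begin{itemize}
\item[(a)] the $\Omega_n$ lie in a fixed ball;
\item[(b)] for some $R$, each $\Omega_n$ coincides outside $\overline{B_R}$ with a Lipschitz
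domain $\Omega_n^\circ$ that is $|s(\zeta)|^{-1/2}$-regular for all $\zeta\in D$ and satisfies
$\Omega_n^\circ\cap B_{2R}=\EE\cap B_{2R}$.
\end{itemize}
Then $T_n(\zeta)$ is invertible on $\partial D$ for large $n$. Moreover, for each
$F\in H^{-1}(\RR^d)^d$ we have $T_n(\zeta)^{-1}F\to T(\zeta)^{-1}F$ in $H^1(\RR^d)^d$, uniformly
on $\partial D$. In particular, if the limit is resonant on $D$, so is $\Omega_n$ for large $n$.
\end{lemma}
\begin{proof}
We first show that the $T_n$ are uniformly bounded below on $\partial D$ for large $n$. If not,
along a subsequence there are $\zeta_n\to\zeta$ and $u_n\in V_n$ with $\|u_n\|_{H^1}=1$,
$\|T_n(\zeta_n)u_n\|_{V_n'}\to0$ and $u_n\rightharpoonup u\in V$. Passing to the limit gives
$T(\zeta)u=0$, so $u=0$. Hence $Q_nu_n\rightharpoonup0$, $P_nu_n\rightharpoonup0$, and $u_n\to0$
in $L^2_{\rm loc}(\RR^d)$. By \eqref{garding}, we reach a contradiction once we know that
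$\|u_n\|\to0$. In case (a) this is immediate.

In case (b), let $\chi$ be smooth, equal to $0$ on $B_{4R/3}$ and to $1$ outside $B_{5R/3}$, and
let $A=\EE\cap B_{2R}\setminus\overline{B_R}$. A superscript $\circ$ refers to $\Omega_n^\circ$.
Write $Q_nu_n=\nabla\psi_n$ and $Q_n^\circ(\chi P_nu_n)=\nabla\theta_n$, where $\psi_n$ and
$\theta_n$ have zero mean on $A$. By Rellich's theorem, $\psi_n\to0$ in $L^2(A)$ and
$(\theta_n)$ is precompact in $L^2(A)$. Therefore
\[
\chi Q_nu_n-\nabla(\chi\psi_n)=-\psi_n\nabla\chi\to0\ \text{ in }L^2,\qquad
\|\nabla\theta_n\|^2=(P_nu_n,\chi\nabla\bar\theta_n)=-(P_nu_n,\bar\theta_n\nabla\chi)\to0 .
\]
Here we used $\nabla(\chi\bar\theta_n)\in\cG_n$. Since also $\nabla(\chi\psi_n)\in\cG_n^\circ$,
it follows that $Q_n^\circ(\chi u_n)-\chi Q_nu_n\to0$ in $L^2$.

For $v\in V_n^\circ$, the remaining terms of $T_n^\circ(\chi u_n,v)-T_n(u_n,\chi v)$ are
integrals over $A$ that pair $u_n$ with $\nabla v$, or $\nabla u_n$ with $v$. By Rellich's
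theorem they tend to zero uniformly for $\|v\|_{H^1}\le1$. Thus $T_n^\circ(\chi u_n)\to0$ in
$(V_n^\circ)'$, and Theorem~\ref{th:robust} gives $\|\chi u_n\|\to0$. So $\|u_n\|\to0$, as
required.

Finally, let $\zeta_n\to\zeta$ in $\partial D$ and $u=T(\zeta)^{-1}F$, and choose $u_n\in V_n$
with $u_n\to u$. If $v_n\in V_n$ and $v_n\rightharpoonup v$, then $v\in V$ and
\[
T_n(\zeta_n)(u_n,v_n)-\langle F,v_n\rangle\to T(\zeta)(u,v)-\langle F,v\rangle=0 .
\]
Hence $\|T_n(\zeta_n)u_n-F\|_{V_n'}\to0$, and the uniform bound gives
$T_n(\zeta_n)^{-1}F\to u$.
\end{proof}

\subsection{Screens made of obstacles}
For $\EE=\RR^d$, let $K_n$ be the union of the closed balls of radius $1/(4n)$ centred at the
midpoints of the $n^{d-1}$ cells of the uniform partition of $\Gamma$. For the half-space, take
$b\in C_c^\infty(-1,1)$ with $0\le b\le b(0)=1$, and use a row of smooth spikes:
\[
K_n=\{0<x_3\le g_n(x_1,x_2)\},\qquad g_n(x_1,x_2)=b(nx_1)\sum_{j=1}^nb(4nx_2-4j+2).
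\]
In both cases $\EE\setminus K_n$ is a smooth domain, $K_n\subset B_3$, and $K_n$ lies within
distance $1/n$ of $\Gamma$. The orthogonal projection of $K_n$ onto $\{x_1=0\}$ equals its
section $S_n=K_n\cap\Gamma$. By periodicity, the indicator of $S_n$ converges weakly-$*$ to a
function $\vartheta$ with $0<\vartheta<1$ a.e.\ on $\Gamma$.

\begin{lemma}\label{lem:sieve}
For large $n$, the domain $\EE\setminus K_n$ is resonant on $D$.
\end{lemma}
\begin{proof}
By Theorem~\ref{th:ideal} and Lemma~\ref{lem:persist}(b) with $\Omega_n^\circ=\EE$, it suffices
to show that $\EE\setminus K_n$ converges to the ideal screen. Each field in
$C_c^\infty(\EE\setminus\Gamma)^d$ belongs to $V_n$ for large $n$. Each element of $\cG(\EE)$ is
the limit of its restrictions, because $|K_n|\to0$. It remains to identify weak limits.

Let $u_n\in V_n$ and $u_n\rightharpoonup u$. The traces converge in $L^2(\Gamma)$ and vanish on
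$S_n$. So $\int_\Gamma\vartheta|u|^2=0$, the trace of $u$ on $\Gamma$ is zero, and $u\in V$.

Let $\nabla\psi_n\in\cG_n$ converge weakly. After adjusting constants, $\psi_n$ converges weakly
in $H^1$, on bounded sets away from $\Gamma$, to some $\psi\in X$, and the weak limit is
$\nabla\psi$. Fix $\delta>0$. Segments in the direction $x_1$ through $\Gamma\setminus S_n$ avoid
$K_n$, and so
\[
\int_{\Gamma\setminus S_n}|\psi_n(\delta,\cdot)-\psi_n(-\delta,\cdot)|^2
\le2\delta\|\nabla\psi_n\|^2\le C\delta .
\]
The traces on $x_1=\pm\delta$ converge strongly. Letting $n\to\infty$ and then $\delta\to0$
gives $\int_\Gamma(1-\vartheta)|\jump\psi|^2=0$. Hence $\nabla\psi\in\cG(\EE)$.
\end{proof}

We fix such an $n$ and write $K=K_n$ and $g=g_n$.

\begin{lemma}\label{lem:plant}
Let $\Omega_0$ be a bounded smooth domain such that $\Omega_0-x_0$ coincides with $\EE$ near the
origin. As $\ell\to0$, the conclusions of Lemma~\ref{lem:persist} hold for the domains
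$\ell^{-1}(\Omega_0-x_0)\setminus K$, with limit $\EE\setminus K$.
\end{lemma}
\begin{proof}
These domains agree with $\EE\setminus K$ on balls whose radii tend to infinity. Fields with
bounded support are dense in $V$, and gradients of functions with bounded support are dense in
$\cG(\EE\setminus K)$, by the cut-off used for $X$. This gives convergence. Condition (b) holds
for small $\ell$ with $R=3$ and $\Omega^\circ=\ell^{-1}(\Omega_0-x_0)$, by
Lemma~\ref{lem:cover}.
\end{proof}

\begin{theorem}[Order barrier on smooth domains]\label{th:barrier}
Consider a scheme \eqref{class}--\eqref{scheme} with $r\ge2$, for instance \eqref{GS}, and let
$d\in\{2,3\}$. There exist $\kappa>1$ and a finite union $K_*\subset\RR^d$ of disjoint closed
balls, depending only on the scheme and on $d$, with the following property. For every bounded
smooth domain $\Omega_0\subset\RR^d$, every $x_0\in\Omega_0$ and every sufficiently small
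$\tau$, the scheme with step $\tau$ and $f=0$ on the smooth domain
\[
\Omega=\Omega_0\setminus(x_0+\sqrt\tau\,K_*)
\]
has a mode with amplification factor at least $\kappa$.
\end{theorem}
\begin{proof}
Take $\EE=\RR^d$, $K_*=\tau_*^{-1/2}K$ and $\ell=(\tau/\tau_*)^{1/2}$. By
Lemmas~\ref{lem:sieve} and~\ref{lem:plant}, the domain $\ell^{-1}(\Omega-x_0)$ is resonant on
$D$ for small $\tau$. So $T(\zeta)$ is not invertible for some $\zeta\in D$. Being Fredholm of
index zero, it has a non-trivial kernel, and $|\zeta|^{-1}\ge\kappa$.
\end{proof}

\section{A Lipschitz domain with screens at infinitely many scales}\label{sec:lip}
In this section $\EE$ is the half-space and $K$ is the row of spikes. Rescaled copies of $K$
all have the same Lipschitz constant, so they can accumulate on a Lipschitz boundary. We first
check that a potential force excites the resonance.

\begin{lemma}\label{lem:excite}
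There are $F\in H^{-1}(\RR^3)^3$, an integer $l\ge0$ and a real $q\in C_c^\infty(\RR^3)$ such
that the solution $Y(\zeta)=T(\zeta)^{-1}F$ on $\EE\setminus K$ satisfies
\[
\oint_{\partial D}\zeta^l\,(q,\vdiv Y(\zeta))\,d\zeta\ne0 .
\]
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:sieve} we can choose $F$ with $\oint Y\,d\zeta\ne0$. Suppose that all the
moments $\oint\zeta^lY\,d\zeta\in V$ are divergence-free. Then $Q$ annihilates them too, so all
moments of $\vdiv Y$ and of $QY$ vanish. We have $Y=a_s^{-1}(F-\eta^{-1}b_\sigma Y)$, where
$a_s^{-1}$, $\eta^{-1}$ and $\sigma$ are holomorphic near $D$. Expanding them in power series
about the centre of $D$ gives $\oint Y\,d\zeta=0$, a contradiction.
\end{proof}

\begin{theorem}[Divergence on a Lipschitz domain]\label{th:lip}
Consider a scheme \eqref{class}--\eqref{scheme} with $r\ge2$, for instance \eqref{GS}. There
exist $\kappa>1$, time steps $\tau_j\to0$, and a bounded Lipschitz domain $\Omega\subset\RR^3$,
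homeomorphic to a ball and with boundary of class $C^\infty$ except at one point, such that:
\begin{itemize}
\item[(i)] for every $j$, the scheme on $\Omega$ with step $\tau_j$ and $f=0$ has a mode with
amplification factor at least $\kappa$;
\item[(ii)] for every $t_F>0$ there is $\Pi\in C_c^\infty((0,t_F)\times\RR^3)$ such that the
scheme with $f=\nabla\Pi$, step $\tau_j$ and zero starting values satisfies
\[
\max_{n\tau_j\le t_F}\|u^n\|_{H^1(\Omega)}\ge\kappa^{t_F/(2\tau_j)}
\qquad\text{for infinitely many }j .
\]
\end{itemize}
In (ii) the exact solution of \eqref{stokes} is $u=0$, $p=\Pi$, and the starting values are
exact.
\end{theorem}
\begin{proof}
\emph{Construction of $\Omega$.} Let $\Omega^0\subset\EE$ be bounded, smooth and convex, with
$\Omega^0\cap B_1=\EE\cap B_1$, and let $\varrho_0=1/10$. Suppose that we have a smooth domain
$\Omega^{j-1}$ which agrees with $\EE$ in $B_{\varrho_{j-1}}$. Choose $x_j\in\partial\EE$ with
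$|x_j|=\varrho_{j-1}/2$. For $\ell_j<\varrho_{j-1}/12$, set
$\Omega^j=\Omega^{j-1}\setminus(x_j+\ell_jK)$.

For a domain $\Omega'$, let $Y_j[\Omega']$ denote $T^{-1}F$ on $\ell_j^{-1}(\Omega'-x_j)$, with
$F$ from Lemma~\ref{lem:excite}. By Lemma~\ref{lem:plant} we can take $\ell_j$ so small that
$T$ is invertible on $\partial D$ for $\Omega'=\Omega^j$, and
\[
\sup_{\partial D}\|Y_j[\Omega^j]-Y\|_{H^1}<2^{-j}.
\]
Next we choose $\varrho_j\le\varrho_{j-1}/5$ such that the invertibility and this inequality
remain true for every Lipschitz domain $\Omega'$ with
$\Omega^j\setminus B_{\varrho_j}\subset\Omega'\subset\Omega^j$. This is possible by
Lemma~\ref{lem:persist}(a). Indeed, any sequence of such domains with radii tending to zero
converges to $\Omega^j$, because it eventually contains each compact subset of $\Omega^j$.

Let $\Omega=\bigcap_j\Omega^j$ and $\tau_j=\ell_j^2\tau_*$. Near the origin, $\Omega$ is the
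epigraph of a sum of rescaled copies $\ell_jg((\cdot-x_j)/\ell_j)$ with disjoint supports. This
sum has the same Lipschitz constant as $g$ and is smooth away from the origin. Hence $\Omega$ has
the stated properties, and $\Omega^j\setminus B_{\varrho_j}\subset\Omega\subset\Omega^j$ for all
$j$. Therefore $Y_j:=Y_j[\Omega]\to Y$ uniformly on $\partial D$. After discarding finitely many
indices,
\begin{equation}\label{moment}
\sup_j\,\sup_{\partial D}\|Y_j\|_{H^1}<\infty,\qquad
\inf_j\Big|\oint_{\partial D}\zeta^l(q,\vdiv Y_j)\,d\zeta\Big|>0 .
\end{equation}

\emph{Proof of (i).} By \eqref{moment} and Cauchy's theorem, $T$ on $\ell_j^{-1}(\Omega-x_j)$ is
not invertible at some point of $D$. The Fredholm property gives a mode.

\emph{Proof of (ii).} We first work on $\ell_j^{-1}(\Omega-x_j)$ with step $\tau_*$ and zero
starting values. Let $f^{n_0}=\nabla q$ for one index $n_0\ge k$, and $f^n=0$ otherwise. For
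$n_1\ge n_0+2k$ put $\hat u(\zeta)=\sum_{n\le n_1}u^n\zeta^n$. Multiplying \eqref{recursion} by
$\zeta^n$ and summing over $n\le n_1$, we obtain on $\partial D$
\[
T(\zeta)\hat u(\zeta)=\zeta^{n_0}\nabla q+\zeta^{n_1}\mathcal R(\zeta),\qquad
\|\mathcal R(\zeta)\|_{V'}\le C\max_{n\le n_1}\|u^n\|_{H^1},
\]
with $C$ independent of $j$, $n_0$ and $n_1$. We test with $Y_j(\zeta)$. By symmetry the
left-hand side becomes $\langle F,\hat u(\zeta)\rangle$, which is a polynomial in $\zeta$. We
multiply by $\zeta^{l-n_0}$ and integrate over $\partial D$. Since $0\notin D$, the left-hand
side integrates to zero, and \eqref{moment} yields
\begin{equation}\label{growth}
\max_{n\le n_1}\|u^n\|_{H^1}\ge C^{-1}\kappa^{\,n_1-n_0}.
\end{equation}

We now return to $\Omega$. Let $\mathcal F$ be the Fr\'echet space of real smooth functions
supported in $[t_F/4,t_F/2]\times\overline{B_1}$. For $\Pi\in\mathcal F$, let $u^n$ be computed
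with $f=\nabla\Pi$, step $\tau_j$ and zero starting values, and define the continuous seminorms
\[
\Phi_j(\Pi)=\kappa^{-t_F/(2\tau_j)}\max_{n\tau_j\le t_F}\|u^n\|_{H^1(\Omega)} .
\]
Suppose that $\sup_j\Phi_j(\Pi)<\infty$ for every $\Pi$. By the Banach--Steinhaus theorem there
are $C$ and $\nu$ with $\Phi_j(\Pi)\le C\|\Pi\|_{C^\nu}$ for all $j$ and $\Pi$. Take
$n_0=\lfloor t_F/(3\tau_j)\rfloor$, $n_1=\lfloor t_F/\tau_j\rfloor$ and
\[
\Pi_j(t,x)=b(t/\tau_j-n_0)\,q((x-x_j)/\ell_j),
\]
which belongs to $\mathcal F$ for large $j$. Then $\|\Pi_j\|_{C^\nu}\le C\tau_j^{-\nu}$.
Rescaling changes norms only by powers of $\tau_j$, so \eqref{growth} gives
$\Phi_j(\Pi_j)\ge C^{-1}\tau_j^{C}\kappa^{t_F/(6\tau_j)}$. These two bounds are incompatible as
$j\to\infty$. Hence $\Phi_j(\Pi)$ is unbounded for some $\Pi\in\mathcal F$, which proves (ii).
\end{proof}

We do not know whether (i) can occur on a Lipschitz domain in the plane, or on a convex domain,
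for the scheme \eqref{GS}.

\section{An example in closed form}\label{sec:example}
The following computation illustrates the mechanism and is not used in the proofs. Consider
\eqref{GS} in $\RR^2$, with an ideal screen on the whole line $x_1=0$ and a common factor
$e^{i\xi x_2}$, $\xi>0$. Let $\mu=\sqrt{s+\xi^2}$. For $x_1>0$, equation \eqref{scheme-a} and the
no-slip condition are satisfied by
\[
(1-w^2)p=e^{-\xi x_1},\qquad U=s^{-1}(\xi,-i\xi)\big(e^{-\xi x_1}-e^{-\mu x_1}\big),\qquad
\vdiv U=\frac{\xi}{\mu+\xi}\,e^{-\mu x_1}.
\]
The update \eqref{scheme-b} reads $w^2p=\psi-\vdiv U$, with $\Delta\psi=s\vdiv U$. At a solid
wall the boundary condition is $\partial_1\psi=0$. For an odd pressure across a screen it is
$\psi=0$. The resulting dispersion relations are
\[
w^2=-\mu/\xi\quad\text{(solid wall)},\qquad\qquad w^2=-\xi/\mu\quad\text{(screen)}.
\]
If $|\zeta|<1$, then $\Re w>0$, and $\Im s$ and $\Im w$ have the same sign because
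$\tau s=w+w^2/2$. So the first relation has no such root. For small $\xi\sqrt\tau$ the second
becomes $w^{5/2}\approx-\xi\sqrt\tau$, which has roots with $\arg w\approx\pm2\pi/5$, and these
give $|\zeta|<1$. For instance, $\xi\sqrt\tau\approx0.0664$ gives $w\approx0.1116+0.3141\,i$. The
amplification factor is then about $1.06$ per step, whatever the value of $\tau$.

\appendix
\section{Local inf-sup coverings}
We use Bogovski\u\i's theorem \cite[Section~III.3]{Galdi}. Let $O$ be a bounded connected set
that is a finite union of domains, each star-shaped with respect to a ball. Then the divergence
has a bounded right inverse from the mean-free functions in $L^2(O)$ into $H^1_0(O)^d$, and its
norm is invariant under scaling. If $O$ itself is star-shaped with respect to a ball, this norm
is bounded in terms of $d$ and the ratio of the diameter of $O$ to the radius of the ball.

\begin{lemma}\label{lem:cover}
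There is an absolute constant $M$ with the following properties. The sets $\EE$ and
$\EE\setminus\Gamma$ are $h$-regular for $0<h\le1$. Every bounded $C^1$ domain $\Omega$ is
$h$-regular for $h\le h_0(\Omega)$, and so $\ell^{-1}(\Omega-x_0)$ is $h$-regular for
$h\le h_0(\Omega)/\ell$.
\end{lemma}
\begin{proof}
Let $O$ be $\EE$ or $\EE\setminus\Gamma$. Take the Cartesian grid of mesh size
$1/\lceil1/h\rceil$, for which $\Gamma$ and $\partial\EE$ are unions of faces. For each
multilinear hat function, intersect the interior of its support with $O$. Let the $O_i$ be the
connected components of these intersections, and let $\chi_i$ be the restriction of the hat
function to $O_i$. Up to translation and scaling only finitely many shapes occur, and each is a
connected finite union of open boxes. This proves the first claim.

For $\Omega$, take a maximal $h/2$-separated set $\{y_i\}\subset\overline\Omega$ and
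$O_i=\Omega\cap B(y_i,h)$. The functions $(1-|x-y_i|/h)_+$ have sum at least $1/2$ on $\Omega$,
and normalising them gives the $\chi_i$. For small $h$, each $O_i$ is either a ball or, after a
rotation, the intersection of $B(y_i,h)$ with the epigraph of a function with Lipschitz constant
at most $1/20$. In both cases it is star-shaped with respect to
$B(y_i+\frac h2\mathbf e_d,\frac h4)$. The last claim follows by scaling.
\end{proof}

\end{document}
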